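\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\done}{\hfill$\Box$}
\begin{document}

\centerline{\bf\Large The unstable conical Ricci flow on $S^2$ by the maximum principle}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small Phong, Song, Sturm and Wang proved that on a sphere with cone points $\sum_j\beta_j[p_j]$, where $\beta_k>\beta_k'=\sum_{j<k}\beta_j$, the Ricci flow tends to the shrinking soliton with two cone points of weights $\beta_k$ and $\beta_k'$. This note gives a direct proof. Starting from the long-time existence of the flow, three comparison arguments yield both the convergence and the identity of the limit. No entropy, compactness theory for metric spaces, or earlier convergence theorem is used.}
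\end{abstract}

\section{Introduction}

Let $p_1,\dots,p_k$ be distinct points of $S^2=\C\cup\{\infty\}$ with weights $0<\beta_1\le\dots\le\beta_k<1$, and write $\beta=\sum_j\beta_j[p_j]$. By a cone metric on $(S^2,\beta)$ we mean a conformal metric, smooth away from the $p_j$, which in a holomorphic coordinate $\zeta$ centered at $p_j$ reads
\begin{equation}\label{cone}
g=e^{w}|\zeta|^{-2\beta_j}|d\zeta|^2,\qquad w\ \hbox{bounded}.
\end{equation}
Suppose that $\gamma=1-\frac12\sum_j\beta_j$ is positive, and let $R$ denote twice the Gauss curvature. The normalized Ricci flow is
\begin{equation}\label{flow}
\pl_tg=(1-R)g,\qquad g(0)=g_0,\qquad {\rm Area}(g_0)=8\pi\gamma .
\end{equation}
Up to constant rescalings of $g$ and $t$, this is the flow $\pl_tg=-{\rm Ric}(g)+\gamma g$ with area $2$ of \cite{PSSW1,PSSW2}. As in those papers, $g_0$ is taken to be regular: its logarithmic conformal factor, its curvature, and the Laplacian of its curvature lie in $W^{1,2}$ and in the weighted H\"older space $C^{2,\alpha}(S^2,\beta)$ of \cite{Y1}. This hypothesis enters only through Yin's existence theorem (\cite{Y2}, restated as Theorem 2.1 in the arXiv version of \cite{PSSW1}):

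\begin{quote}
{\it For regular $g_0$, the flow (\ref{flow}) exists for all $t\ge0$, has constant area, and is smooth away from the $p_j$ for $t>0$. For each $T<\infty$, the functions $\log(g(t)/g_0)$ and $R$ are bounded and continuous on $(S^2\setminus\{p_1,\dots,p_k\})\times[0,T]$.}
\end{quote}

Put $\beta_k'=\sum_{j<k}\beta_j$ and
$$\beta_\infty=\beta_k[p_\infty]+\beta_k'[q_\infty],\qquad p_\infty=\infty,\quad q_\infty=0 .$$
The three cases $\beta_k<\beta_k'$, $\beta_k=\beta_k'$ and $\beta_k>\beta_k'$ are called stable, semi-stable and unstable. In the first, the flow tends to a constant curvature metric on $(S^2,\beta)$, by Mazzeo, Rubinstein and Sesum \cite{MRS}. In the second it tends to one on $(S^2,\beta_\infty)$, by Phong, Song, Sturm and Wang \cite{PSSW1}.

From now on $\beta$ is unstable. Then $(S^2,\beta_\infty)$ carries a shrinking soliton $g_\infty$, unique up to isometry (see \cite{PSSW1}). It is the cone metric for which
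\begin{equation}\label{sol}
R=1+\Delta_{g_\infty}\varphi,\qquad \nabla^2_{g_\infty}\varphi=\tfrac12(\Delta_{g_\infty}\varphi)\,g_\infty
\end{equation}
away from the poles, with $\varphi$ continuous on $S^2$. We write it down in Lemma \ref{soliton}. Choose the coordinate $z$ so that $p_k=\infty$ and $|p_j|<1$ for $j<k$. Our aim is a new proof of the main theorem of \cite{PSSW2}:

\begin{theorem}\label{main}
Let $\beta$ be unstable and let $g_0$ be any regular metric on $(S^2,\beta)$. Then $(S^2,g(t))\to(S^2,g_\infty)$ in the Gromov--Hausdorff topology as $t\to\infty$, with $p_k\to p_\infty$ and $p_1,\dots,p_{k-1}\to q_\infty$. Moreover, there are dilations $\Phi_t(z)=e^{\xi(t)}z$, with $\xi(t)\to\infty$, such that $\Phi_t^*g(t)\to g_\infty$ smoothly on compact subsets of $S^2\setminus\{p_\infty,q_\infty\}$.
\end{theorem}

Remark: The original proof has two stages. In \cite{PSSW1}, conical versions of Perelman's estimates, Cheeger--Colding theory, the partial $C^0$ estimate and Hamilton's entropy give convergence to a soliton attached to some partition of the marked points. The partition is then identified by comparing the entropies of the possible limits \cite{PSSW1} and constructing an initial metric of nearly maximal entropy \cite{PSSW2}.

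Neither stage is used here. We stay in the fixed coordinate $z$ and show that the area escapes to $z=\infty$, where the metric is almost rotationally symmetric. What remains is an equation in one space variable. The points $p_1,\dots,p_{k-1}$ merge because they are left behind.

The three comparison methods are borrowed. Comparison of mass concentration goes back to Talenti \cite{T} and Bandle \cite{B}; see V\'azquez \cite{V} for nonlinear diffusion. Aleksandrov reflection was applied to the Ricci flow on the smooth sphere by Bartz, Struwe and Ye \cite{BSY}; see also \cite{DS} for non-radial flows on the plane. The last step uses Kruzhkov's doubling of variables, as developed by Andrews and Clutterbuck \cite{AC}. As in Andrews and Bryan \cite{AB}, enclosed area is the independent variable and a rescaled model is the barrier. The description of the soliton by an ODE is classical \cite{H,W,Y1}, and convergence on bad orbifolds is due to Wu \cite{W} and Chow and Wu \cite{CW}.

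\section{The proof}

Set $a=2-2\beta_k$ and $b=2-2\beta_k'$. Then $0<a<b\le2$, and the area is $A=2\pi(a+b)$. Write
$$g(t)=u\,|dz|^2=v\,(dx^2+d\theta^2),\qquad z=e^{x+i\theta},\qquad v=|z|^2u .$$
Gradients, Laplacians and integrals are Euclidean unless a metric is indicated. Positive constants $C,\delta$ may change from line to line, and $\asymp$ means that a ratio lies between two such constants. Since $Ru=-\Delta\log u$, the flow is
\begin{equation}\label{u}
\pl_tu=\Delta\log u+u ,
\end{equation}
and $v$ solves the same equation in $(x,\theta)$. On bounded time intervals, $u\asymp|z-p_j|^{-2\beta_j}$ near $p_j$ for $j<k$, and $u\asymp|z|^{-2-a}$ near $\infty$.

We first record three standard consequences of Yin's theorem. At a fixed time, the bounded function $w$ in (\ref{cone}) has $\Delta w=O(|\zeta|^{-2\beta_j})$, so it lies in $W^{2,q}$ for some $q>1$. This and the interior gradient estimate on discs of radius $|\zeta|/2$ show that
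\begin{equation}\label{w}
w\ \hbox{has a limit and}\ \ |\zeta||\nabla w|\to0\quad\hbox{as }\zeta\to0 .
\end{equation}
Hence, for a smooth bounded open set $\Omega\subset\C$ containing $p_1,\dots,p_{k-1}$, with outer normal $\nu$, the divergence theorem gives
\begin{equation}\label{flux}
-\int_{\pl\Omega}\pl_\nu\log u=4\pi\beta_k'+\int_\Omega Ru .
\end{equation}
Finally,
\begin{equation}\label{R}
R\ge-Ce^{-t}\quad\hbox{for all }t\ge0.
\end{equation}
Indeed, $(\pl_t-\Delta_g)(e^tR)=e^tR^2\ge0$. Take $\eta\ge0$ smooth away from the $p_j$ and equal to $-\log|\zeta|$ near each of them, and take $C_T>\sup_{t\le T}\Delta_g\eta$. For $\epsilon>0$, the minimum of $e^tR+\epsilon(\eta+C_Tt)$ over $t\le T$ is attained at $t=0$. Now let $\epsilon\to0$.

Next we describe the soliton. Instability is what makes its speed $c$ positive.

\begin{lemma}\label{soliton}
There are $c>0$ and a smooth strictly concave function $h(\sigma)$ on $[-b,a]$ with
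\begin{equation}\label{h}
h'+ch+\sigma=0,\qquad h(-b)=h(a)=0 .
\end{equation}
Let $X_\infty(\sigma)=\int_0^\sigma 1/h$, let $s_\infty:\R\to(-b,a)$ be its inverse, and let $v_\infty=s_\infty'$. Then
$$g_\infty=v_\infty(x)(dx^2+d\theta^2)=u_\infty|dz|^2 .$$
This metric has area $A$ and bounded curvature, $u_\infty$ has negative radial derivative on $\C\setminus\{0\}$, and $e^{-2ct}u_\infty(e^{-ct}z)$ solves (\ref{u}).
\end{lemma}

{\it Proof.} The integral $\int_{-b}^aye^{cy}dy$ is negative for $c=0$ and positive for large $c$. Choose $c>0$ for which it vanishes. Then $h(\sigma)=-e^{-c\sigma}\int_{-b}^\sigma ye^{cy}dy$ solves (\ref{h}), with $h'(-b)=b$ and $h'(a)=-a$. Since $h'''=-ch''$, the function $h''$ has a fixed sign, which must be negative.

The slopes at the endpoints show that $v_\infty=h(s_\infty)$ is $\asymp e^{bx}$ near $-\infty$ and $\asymp e^{-ax}$ near $+\infty$. So we have a cone metric on $(S^2,\beta_\infty)$ of area $A$. Also
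$$(\log v_\infty)'=h'(s_\infty)=-cv_\infty-s_\infty,\qquad(\log v_\infty)''=-cv_\infty'-v_\infty .$$
The first identity and $h'<b\le2$ give the claim on the radial derivative. The second says that $v_\infty(x-ct)$ solves the flow, and that $R=1+ch'(s_\infty)=1+\Delta_{g_\infty}\varphi$ with $\varphi=cs_\infty$. The $g_\infty$-gradient of $\varphi$ is the conformal field $c\,\pl_x$, so (\ref{sol}) holds. \done

\begin{lemma}\label{est}
The flow satisfies two estimates.
\begin{enumerate}
\item If $m>1$ and $m\beta_k'<1$, then $\int_\C u^m\le Ce^{-2c(m-1)t}$ for all $t\ge0$.
\item There is $x_0>0$ such that $|\nabla_{x,\theta}\log v|\le10$ for all $x\ge x_0$ and $t\ge0$. Moreover, $\pl_\theta\log v\to0$ as $x\to\infty$, uniformly in $\theta$ and $t$.
\end{enumerate}
\end{lemma}

These are proved at the end of the note. We first deduce the theorem from them.

\medskip
{\bf Reduction to one variable.} Let a bar denote the average over $\theta$, and put
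$$s(x,t)=-b+\frac1{2\pi}\int_{|z|<e^x}u .$$
For each $t$ this is an increasing homeomorphism $\R\to(-b,a)$. Call its inverse $X(\sigma,t)$. By Lemma \ref{est}(1) the area of every fixed disc tends to zero, so
\begin{equation}\label{escape}
X(\sigma,t)\to\infty\quad\hbox{as }t\to\infty,\quad\hbox{for each }\sigma\in(-b,a).
\end{equation}
For $x>0$ we have $\pl_xs=\bar v$, and (\ref{flux}) gives
\begin{equation}\label{s}
\pl_ts=s+\overline{\pl_x\log v}=s+\frac{\pl_x^2s}{\pl_xs}+E,\qquad E=\overline{(1-v/\bar v)\,\pl_x\log v}.
\end{equation}
By Lemma \ref{est}(2), $E\to0$ as $x\to\infty$, uniformly in $t$. Where $X>0$, equation (\ref{s}) is equivalent to
\begin{equation}\label{X}
\pl_tX=\frac{X''}{X'}-(\sigma+E)X' ,
\end{equation}
in which primes denote $\sigma$-derivatives and $E$ is evaluated at $(X(\sigma,t),t)$.

\begin{lemma}\label{one}
For each $\sigma\in(-b,a)$, we have $X(\sigma,t)-X(0,t)\to X_\infty(\sigma)$ as $t\to\infty$.
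\end{lemma}

{\it Proof.} Fix $\epsilon>0$ and a positive $\lambda\ne1$; constants may depend on both. On the interval $I=(-b,a)\cap(-b/\lambda,a/\lambda)$ define
$$G(\sigma)=\lambda^2X_\infty(\lambda\sigma),\qquad H(\sigma)=1/G'(\sigma)=\lambda^{-3}h(\lambda\sigma).$$
The function $H$ is concave, bounded and Lipschitz, and (\ref{h}) gives
\begin{equation}\label{G}
\frac{G''}{G'}-\sigma G'=\lambda c+(\lambda^{-1}-1)\frac{\sigma}{H}.
\end{equation}
For $\sigma_1\le\sigma_2$ in $I$, write $[f]=f(\sigma_2)-f(\sigma_1)$. Let $(P,Q)=(X,G)$ if $\lambda>1$, and $(P,Q)=(G,X)$ if $\lambda<1$. We apply the maximum principle to
$$Z(\sigma_1,\sigma_2,t)=[P]-[Q].$$

First we locate the set where $Z\ge\epsilon$. The function $P$ is continuous on $\bar I\times[0,T]$, while $Q$ is increasing and becomes infinite at both ends of $I$, uniformly for $t\le T$. So $Z\ge\epsilon$ and $t\le T$ imply
\begin{equation}\label{sep}
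\sigma_2-\sigma_1\ge\delta,\qquad[Q]\le C ,
\end{equation}
and the set $\{Z\ge\epsilon,\ t\le T\}$ is compact and misses the diagonal. If $\lambda<1$, then $P$ does not depend on $t$, so the constants in (\ref{sep}) do not depend on $T$, and $X(\sigma_1,t)\ge X(-b+\delta,t)-C$. If $\lambda>1$, then $X(\sigma_1,t)\ge X(-b/\lambda,t)$. In either case (\ref{escape}) shows that $X(\sigma_1,t)\to\infty$ as $t\to\infty$, uniformly on $\{Z\ge\epsilon\}$. In particular, the values $E_1,E_2$ of $E$ at the two points tend to zero there.

Now let $t$ be large, and suppose that $Z(\cdot,\cdot,t)$ attains a maximum $\ge\epsilon$ at $(\sigma_1,\sigma_2)$. Then $X'=G'$ at both points, $P''\le Q''$ at $\sigma_2$, and $P''\ge Q''$ at $\sigma_1$. By (\ref{X}) and (\ref{G}),
\begin{equation}\label{Z}
\pl_tZ\le-|1-\lambda^{-1}|\Big[\frac\sigma H\Big]+\frac{|E_1|}{H(\sigma_1)}+\frac{|E_2|}{H(\sigma_2)} .
\end{equation}
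To see that the first term dominates, note that $\sigma_2-\sigma_1\ge\delta H(\sigma_i)$ for $i=1,2$, with $\delta$ independent of $t$. For $\lambda<1$ this follows from (\ref{sep}). For $\lambda>1$, the difference $\sigma_2-\sigma_1$ is the integral of $\bar v$ over an interval of length $[X]\ge\epsilon$. On that interval $|\pl_x\log\bar v|\le10$, and at its endpoints $\bar v=1/X'=H(\sigma_i)$. So $\delta=\epsilon e^{-10\epsilon}$ will do.

Concavity gives $H-\sigma H'\ge H(0)$. Since $H$ is Lipschitz, $H\le CH(\sigma_i)$ within distance $\delta H(\sigma_i)$ of $\sigma_i$. Therefore
$$\Big[\frac\sigma H\Big]=\int_{\sigma_1}^{\sigma_2}\frac{H-\sigma H'}{H^2}\,d\sigma\ \ge\ \frac{\delta H(0)}{C^2H(\sigma_i)},\qquad i=1,2 .$$
As $E_i\to0$ and $H$ is bounded, (\ref{Z}) yields $t_0$ and $\delta_0>0$ such that $\pl_tZ<-\delta_0$ at every such maximum with $t\ge t_0$.

Choose $M>\sup Z(\cdot,\cdot,t_0)\ge0$. There can be no first time after $t_0$ at which $Z$ reaches $\epsilon+Me^{-\delta_0(t-t_0)/M}$. Since $\epsilon$ is arbitrary, $\limsup_{t\to\infty}[X]\le[G]$ for $\lambda>1$, and $\liminf_{t\to\infty}[X]\ge[G]$ for $\lambda<1$. Letting $\lambda\to1$ gives $[X]\to[X_\infty]$. \done

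\medskip
{\bf Proof of Theorem \ref{main}.} Put $\xi(t)=X(0,t)$, which tends to $\infty$. By Lemma \ref{one} and monotonicity, $s(x+\xi(t),t)\to s_\infty(x)$. Thus the integral of $\bar v(x+\xi(t),t)$ over any bounded interval tends to that of $v_\infty$. By Lemma \ref{est}(2) it follows that
\begin{equation}\label{conv}
v(x+\xi(t),\theta,t)\to v_\infty(x)\quad\hbox{locally uniformly}.
\end{equation}
By (\ref{s}), $\dot\xi$ is the value of $-\overline{\pl_x\log v}/\bar v$ at $x=\xi$, which is bounded for large $t$. So, for each $L$ and all large $t$, the function $v(x+\xi(t),\theta,t')$ lies between fixed positive constants for $|x|\le L$ and $t-1\le t'\le t$. There the equation $\pl_tv={\rm div}(v^{-1}\nabla v)+v$ is uniformly parabolic, and the interior H\"older and Schauder estimates make (\ref{conv}) a smooth convergence. This is the assertion $\Phi_t^*g(t)\to g_\infty$.

It remains to control the two ends. Let $\ell=\overline{\log v}$. For $x>0$, (\ref{R}) gives $\pl_x^2\ell=-\overline{Rv}\le Ce^{-t}\pl_xs$, so $\pl_x\ell$ increases by at most $Ce^{-t}$ over any interval. Choose $L_0>0$ with $v_\infty'(L_0)<0<v_\infty'(-L_0)$. By the smooth convergence, for large $t$ we have $\pl_x\ell\le-\delta$ on $[\xi+L_0,\infty)$ and $\pl_x\ell\ge\delta$ on $[x_0,\xi-L_0]$. Since $|\log v-\ell|\le C$ for $x\ge x_0$, we obtain
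$$v\le Ce^{-\delta|x-\xi(t)|}\qquad\hbox{for }x\ge x_0 .$$
Hence the regions $\{x\ge\xi+L\}$ and $\{x_0\le x\le\xi-L\}$ have $g(t)$-diameter at most $Ce^{-\delta L/2}$.

On the fixed disc $\{|z|\le e^{x_0}\}$, a $g(t)$-distance function has Euclidean gradient at most $\sqrt u$. By Morrey's inequality in $W^{1,2m}$, the $g(t)$-diameter of this disc is at most $C\|u\|_{L^m}^{1/2}$, which tends to zero by Lemma \ref{est}(1).

So the cap $\{x\ge\xi+L\}$, which contains $p_k$, and the cap $\{x\le\xi-L\}$, which contains $p_1,\dots,p_{k-1}$, have diameter at most $Ce^{-\delta L/2}+o(1)$. The caps $\{\pm x\ge L\}$ of $g_\infty$ are also exponentially small in $L$. Collapsing each cap to a point changes distances by at most the sum of the two diameters. The collapsed space depends only on the metric between the caps, where (\ref{conv}) applies. Letting $t\to\infty$ and then $L\to\infty$ proves the Gromov--Hausdorff convergence, with the stated limits of the $p_j$. \done

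\medskip
{\bf Proof of Lemma \ref{est}(1).} For $\kappa>0$ let $F_u(\kappa)=\int_\C(u-\kappa)_+$. We compare $u$ with a time translate of the soliton solution,
$$\tilde u(z,t)=\Lambda e^{-2ct}u_\infty(\Lambda^{1/2}e^{-ct}z),$$
and claim that, for large $\Lambda$,
\begin{equation}\label{F}
F_u(\kappa)\le F_{\tilde u}(\kappa)\qquad\hbox{for all }\kappa>0,\ t\ge0 .
\end{equation}
This suffices, because $\int u^m=m(m-1)\int_0^\infty\kappa^{m-2}F_u(\kappa)\,d\kappa$ and $\int\tilde u^m=Ce^{-2c(m-1)t}$.

At $t=0$, (\ref{F}) reads $F_{u_0}(\kappa)\le F_{u_\infty}(\kappa/\Lambda)$, and the right side increases with $\Lambda$. If $k>1$, then $\beta_j\le\beta_k'<1$ for $j<k$, so
$$F_{u_0}(\kappa)\le C\kappa^{1-1/\beta_k'},\qquad F_{u_\infty}(\kappa)\ge\delta\kappa^{1-1/\beta_k'}\qquad\hbox{for }\kappa\ge1 .$$
If $k=1$, then $u_0$ is bounded. In both cases there is $\kappa_1$ such that the inequality holds whenever $\kappa,\Lambda\ge\kappa_1$. For $\kappa\le\kappa_1$ and $f=u_0$ or $u_\infty$, the decay at infinity gives $A-F_f(\kappa)=\int\min(f,\kappa)\asymp\kappa^{a/(a+2)}$. So the inequality holds in this range too once $\Lambda$ is large.

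The difference $D=F_u-F_{\tilde u}$ tends to zero as $\kappa\to0$ or $\kappa\to\infty$, uniformly for $t\le T$. If (\ref{F}) fails, then for some $T$ the function $e^{-2t}D$ has a positive maximum on $(0,\infty)\times[0,T]$, at a point $(\kappa_0,t_0)$ with $t_0>0$. At time $t_0$ consider the right-continuous functions
$$\mu(\kappa)=|\{u>\kappa\}|,\qquad J(\kappa)=4\pi\beta_k'+\int_{\{u>\kappa\}}Ru ,$$
and their counterparts $\tilde\mu,\tilde J$ for $\tilde u$. By Sard's theorem almost every $\kappa$ is a regular value of $u$. For such $\kappa$, (\ref{flux}) gives $\kappa J=\int_{\{u=\kappa\}}|\nabla u|$, and the coarea formula gives $-\mu'=\int_{\{u=\kappa\}}|\nabla u|^{-1}$. By the Cauchy--Schwarz and planar isoperimetric inequalities,
\begin{equation}\label{iso}
-\kappa J\mu'\ge4\pi\mu,\qquad\hbox{whereas}\qquad-\kappa\tilde J\tilde\mu'=4\pi\tilde\mu ,
\end{equation}
because $\tilde u$ is radial with negative radial derivative.

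At $\kappa_0$, the right and left $\kappa$-derivatives of $D$ are $\tilde\mu-|\{u>\kappa_0\}|\le0$ and $\tilde\mu-|\{u\ge\kappa_0\}|\ge0$. So $\{u=\kappa_0\}$ has measure zero and $\mu(\kappa_0)=\tilde\mu(\kappa_0)$. This value is positive since $F_u(\kappa_0)>0$. We may now differentiate under the integral at $(\kappa_0,t_0)$:
$$\pl_tF_u=\int_{\{u>\kappa_0\}}(1-R)u=F_u+\kappa_0\mu+4\pi\beta_k'-J ,$$
and likewise for $\tilde u$. Thus $2D\le\pl_tD=D+\tilde J-J$, so $J(\kappa_0)<\tilde J(\kappa_0)$.

By right-continuity and (\ref{iso}), $\mu'<\tilde\mu'$ almost everywhere on some interval $(\kappa_0,\kappa_0+\delta)$. As $\mu$ is nonincreasing and $\tilde\mu$ is smooth there,
$$\mu(\kappa)\le\mu(\kappa_0)+\int_{\kappa_0}^\kappa\mu'<\tilde\mu(\kappa)$$
on that interval. Hence $\pl_\kappa D=\tilde\mu-\mu>0$ almost everywhere on it, contradicting maximality. \done

\medskip
{\bf Proof of Lemma \ref{est}(2).} Fix $N\ge1$. Let $B=\{|z-z_0|\le\rho\}$ be a disc at distance $d=|z_0|-\rho>1$ from the origin, with $\rho\le Nd$. We claim that there is $d_N$, depending only on $N$ and $g_0$, such that
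\begin{equation}\label{convex}
\pl_\nu\log u\ge-2/\rho\quad\hbox{on }\pl B,\quad\hbox{for all }t\ge0,\quad\hbox{provided }d\ge d_N .
\end{equation}
Granting this, let $r=|z|$ be large. The discs of radius $r/4$ with $z$ on the boundary have $d\ge r/2$ and realize every direction $\nu$. So $|\nabla\log u|\le8/r$, and $|\nabla_{x,\theta}\log v|\le10$. For $n\ge1$, the two discs of radius $nr$ with outer normal $\nu=\pm iz/r$ at $z$ have $d\ge r/(3n)$. Taking $N=3n^2$, we get $|\pl_\theta\log v|\le2/n$ for $r\ge3nd_N$, as required.

To prove (\ref{convex}), write points of $B$ as $z=z_0+\tau\rho\nu$ with $|\nu|=1$ and $0<\tau\le1$. Let $z^*=z_0+\rho\nu/\tau$ be the inverse point, and set
$$u^*(z,t)=\tau^{-4}u(z^*,t),\qquad\psi=\log(u^*/u).$$
On $\pl B$ we have $\psi=0$ and $\pl_\tau\psi=-4-2\rho\,\pl_\nu\log u$. So it is enough to show that $\psi\ge0$ in $B$.

Since $u^*|dz|^2$ is the pullback of $g(t)$ by the inversion, $u^*$ solves (\ref{u}), and
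$$\pl_t\psi=\frac{\Delta\psi}{u^*}+R\,(1-e^{-\psi})$$
in $B$, away from the images $p_1^*,\dots,p_{k-1}^*$ and $p_k^*=z_0$ of the cone points. At those points $\psi\to+\infty$, uniformly for bounded $t$. By the maximum principle, it only remains to check that $\psi\ge0$ at $t=0$.

Let $w=\log(|z|^{4-2\beta_k}u_0)$, which is the function in (\ref{cone}) for $\zeta=1/z$. By (\ref{w}), it has a limit and satisfies $|z||\nabla w|\to0$ as $z\to\infty$. Expanding the squares gives $|z|^2-\tau^2|z^*|^2=(1-\tau^2)(|z_0|^2-\rho^2)\ge0$. So at $t=0$,
\begin{equation}\label{psi}
\begin{split}
\psi&=w(z^*)-w(z)+(4-2\beta_k)\log\frac{|z|}{\tau|z^*|}+2\beta_k\log\frac1\tau\\
&\ge w(z^*)-w(z)+2\beta_k(1-\tau).
\end{split}
\end{equation}
Choose $r_1$ so that the oscillation of $w$ on $\{|z|\ge r_1\}$ is at most $\beta_k/(3N)$, and take $d\ge r_1$. There are three cases.
\begin{itemize}
\item Suppose $1-\tau\le1/(6N)$. Then $|z^*-z|=\rho(\tau^{-1}-\tau)\le3Nd(1-\tau)\le d/2$. On the segment from $z$ to $z^*$ we therefore have $|\nabla w|=o(1/d)$. So $|w(z^*)-w(z)|\le2\beta_k(1-\tau)$ for large $d$, and (\ref{psi}) gives $\psi\ge0$.
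\item Suppose $1-\tau>1/(6N)$ and $|z^*|\ge r_1$. Then (\ref{psi}) gives $\psi\ge0$ by the choice of $r_1$.
\item Suppose $|z^*|<r_1$. Then $u^*(z,0)\ge u_0(z^*)$ has a positive lower bound independent of $B$, while $u_0(z)\le Cd^{-2-a}$. So $\psi\ge0$ for large $d$.
\end{itemize}
This proves (\ref{convex}), and with it Lemma \ref{est} and Theorem \ref{main}. \done

\end{document}
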